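# A Short Proof for Nearest Neighbor Data Structures in Ultra High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the dimension $d$ far exceeds the number $n$ of input points, a nearest neighbor data structure may be unable to read a whole query. Herold, Nanongkai, Spoerhase, Varma, and Wu (SoCG 2025) proved that $(1+\epsilon)$-approximation under $\ell_1$ and $\ell_2$ is still possible, with space and query complexity nearly linear in $n$. Their proof combines importance sampling, a case analysis over coordinates, and dimension reduction, with separate arguments for the two norms.

We prove their theorem for both norms with one second-moment calculation. Apart from elementary linear algebra, the only tool is the median of means. The bounds also improve: for failure probability $\delta$, both the space and the query time are $O(n\log(n/\delta)/\epsilon^2)$.

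## 1 Introduction

**Nearest Neighbor.** The input is a set $C=\{c_1,\dots,c_n\}\subseteq\mathbb R^d$. After preprocessing $C$, we receive a query $q\in\mathbb R^d$ and must name an input point whose distance to $q$ is at most $1+\epsilon$ times the smallest such distance.

**Ultra-High Dimensions.** Herold et al. [8] introduced the version of this problem in which $d\gg n$. The data structure should use $o(nd)$ space and read $o(d)$ coordinates of $q$. The usual first step, a Johnson–Lindenstrauss projection [10], is not available because it reads all of $q$.

**Related Work and Existing Results.** Techniques from feature selection, such as [2], and from explainable clustering give sublinear data structures with larger approximation factors; see [8] for an account. The main theorem of [8] (Theorem 4.1, with explicit bounds in Theorem 4.2 and Appendix B.2) achieves the factor $1+\epsilon$ with probability $1-\delta$ at the following costs.

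- For $\ell_1$: $O(n\log^2(n/\delta)\log(d)/(\epsilon^5\delta^4))$ words and $O(n\log(n/\delta)/(\epsilon^3\delta^2))$ coordinates read.
- For $\ell_2$: $O(n\log^2(n/\delta)\log(d)/(\epsilon^6\delta^4))$ words and $O(n\log(n/\delta)/(\epsilon^4\delta^2))$ coordinates read.

The same paper shows that $\Omega(n)$ reads are necessary, and it handles general $\ell_p$ with near-quadratic space. White and Zhang [14] have since studied $\ell_\infty$. Minimizing a distance while reading few entries of the target is also the subject of active regression (e.g. [12]). We know of no other proof of the $\ell_1$ and $\ell_2$ theorem.

**Our Results.** We give a self-contained proof of the main theorem of [8], with the following stronger bounds.

- For both $\ell_1$ and $\ell_2$: $O(n\log(n/\delta)/\epsilon^2)$ words, coordinates read, and query time. See Theorem 4.1.

These bounds hold for every outcome of the random choices, and the preprocessing time remains polynomial.

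**Connection to Earlier Techniques.** The proof combines three known ideas.

- Estimating a squared norm by random signs and a median of means is due to Alon, Matias, and Szegedy [1].
- Estimating an inner product by sampling according to squared entries goes back to Frieze, Kannan, and Vempala [6]. The estimator we use appears in [3, 13].
- Writing $\ell_1$ distances in unary is classical [11], and was used for nearest neighbor search in [7].

Sparse sketches adapted to a subspace also occur in [4], and the span of the input points already plays a role in the $\ell_2$ analysis of [8]. Our contribution is the estimator of Lemma 4.2 and the observation that it settles both norms.

**Organization.** Section 2 explains the idea, Section 3 fixes notation, and Section 4 contains the proof. Appendix A, which the main theorem does not use, gives a short proof of the $\ell_p$ result of [8] for fixed $p$.

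## 2 Technical Overview

**Warmup: Removing a Common Term.** The distance $\|q-c_i\|_2$ cannot be estimated from a few coordinates, since it may be concentrated on one that we do not read. Let $P$ be the orthogonal projection onto the span of $C$. Then
$$\|q-c_i\|_2^2=\|P(q-c_i)\|_2^2+\|q-Pq\|_2^2 .$$
The last term is the same for all $i$. So it suffices to estimate the first term, and we can afford an error proportional to the whole left-hand side.

**Linear Space via a Random Direction.** Let $z$ be a randomly signed sum of an orthonormal basis of the span, and let $f=q-c_i$. Then $\langle z,f\rangle^2$ has mean $\|Pf\|_2^2$. Since $\|z\|_2^2\le n$, at most $n$ sampled coordinates estimate $\langle z,f\rangle$ without bias and with variance at most $\|f\|_2^2$. Squaring this estimate would introduce a bias, so we multiply two independent estimates instead. Each estimate is linear in $f$, so it requires only one stored number per input point.

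**From $\ell_2$ to $\ell_1$.** In unary notation, $\ell_1$ distance is squared Euclidean distance, and each unary digit depends on one original coordinate. The same data structure therefore applies.

**Comparison with the Original Proof.** In [8], a coordinate is sampled according to its largest relative contribution to any pairwise distance. The sum of these probabilities is bounded by a collapsing induction for $\ell_1$ and by the singular value decomposition for $\ell_2$. The analysis then separates good from bad coordinates and controls them by Chernoff bounds, Markov's inequality, and a case distinction. Finally, the sample is compressed with a Cauchy sketch [9] or a Johnson–Lindenstrauss map. Lemma 4.2 replaces all of these steps.

## 3 Preliminaries

We write $x^{(b)}$ for the $b$-th coordinate of $x$. We assume that the input points are distinct and that $n\ge2$. As in [8], a word holds a real number, and we may sample from continuous distributions. We count an index as one word. Charging $\log d$ words for it, as [8] does, multiplies our space bounds by $O(\log d)$.

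**Definition 3.1 (Lift).** For $p\in\{1,2\}$, we associate with each $x\in\mathbb R^d$ a square-integrable function $\bar x$ on a measure space $\Omega$.

- For $p=2$, let $\Omega=[d]$ with the counting measure, and let $\bar x(b)=x^{(b)}$.
- For $p=1$, let $\Omega=[d]\times\mathbb R$ with Lebesgue measure on each of the $d$ lines, and let $\bar x(b,\theta)=\mathbf 1[\theta<x^{(b)}]-\mathbf 1[\theta<0]$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L_2(\Omega)$. In both cases, evaluating $\bar x$ at a point of $\Omega$ reads one coordinate of $x$, and
$$\|\bar x-\bar y\|^2=\|x-y\|_p^p. \tag{1}$$
For $p=1$, this holds because $(\bar x-\bar y)^2$ is, on line $b$, the indicator of an interval of length $|x^{(b)}-y^{(b)}|$.

**Fact 3.2 (Median of Means [1]).** *Let $0<\eta<1$ and $0<\gamma\le1/2$. Let $T=\lceil4/\eta^2\rceil$, let $m$ be the least odd integer with $m\ge8\ln(1/\gamma)$, and put $N(\eta,\gamma)=mT=O(\log(1/\gamma)/\eta^2)$. Take $N(\eta,\gamma)$ independent copies of a random variable $X$ with variance at most $s^2$, and split them into $m$ blocks of size $T$. With probability at least $1-\gamma$, the median of the block averages is within $\eta s$ of $\mathbb E[X]$.*

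*Proof.* By Chebyshev's inequality, each average is off by more than $\eta s$ with probability at most $1/4$. By Hoeffding's inequality, at least half of them are off with probability at most $e^{-m/8}\le\gamma$. ∎

## 4 A Near-linear Space Data Structure for $\ell_1$ and $\ell_2$ Metrics

**Theorem 4.1.** *Let $p\in\{1,2\}$ and $0<\epsilon,\delta<1$. From $n$ points $c_1,\dots,c_n\in\mathbb R^d$ one can build, in time polynomial in $n$, $d$, $1/\epsilon$ and $\log(1/\delta)$, a randomized data structure with the following properties for every query $q\in\mathbb R^d$.*

1. *It reads $O(n\log(n/\delta)/\epsilon^2)$ coordinates of $q$, and its query time obeys the same bound.*
2. *With probability at least $1-\delta$, it returns an index $\hat i$ with $\|q-c_{\hat i}\|_p\le(1+\epsilon)\min_i\|q-c_i\|_p$.*
3. *It occupies $O(n\log(n/\delta)/\epsilon^2)$ words.*

Let $V$ be the span of $\bar c_1,\dots,\bar c_n$, and let $P$ be the orthogonal projection onto $V$. Let $u_1,\dots,u_k$ be an orthonormal basis of $V$, so that $1\le k\le n$.

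A *probe* is a pair $(L,L')$ of linear functionals, drawn in two steps.

- Choose independent uniform signs $\sigma_1,\dots,\sigma_k$ and put $z=\sum_j\sigma_ju_j$. Since $\|z\|^2=k$, the function $z^2/k$ is a probability density on $\Omega$.
- Draw $\omega_1,\dots,\omega_{2k}$ independently from this density, and put
$$L(f)=\sum_{j=1}^{k}\frac{f(\omega_j)}{z(\omega_j)},\qquad L'(f)=\sum_{j=k+1}^{2k}\frac{f(\omega_j)}{z(\omega_j)}.$$

The denominators are nonzero almost surely. A probe is represented by the $2k$ pairs $(\omega_j,z(\omega_j))$.

> **Algorithm 1.** Approximate nearest neighbor under $\ell_1$ or $\ell_2$.
>
> **Preprocessing**$(C,\epsilon,\delta)$
> 1. Draw $N=N(\epsilon/8,\delta/n)$ independent probes $(L_t,L'_t)$, $t\in[N]$.
> 2. Store the probes and the numbers $L_t(\bar c_i)$ and $L'_t(\bar c_i)$ for all $t\in[N]$, $i\in[n]$.
>
> **Query**$(q)$
>
> 3. Compute $L_t(\bar q)$ and $L'_t(\bar q)$ for all $t\in[N]$.
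> 4. For each $i\in[n]$, let $Y_i$ be the median of means of the $N$ products
> $$\big(L_t(\bar q)-L_t(\bar c_i)\big)\big(L'_t(\bar q)-L'_t(\bar c_i)\big).$$
> 5. Return $\hat i=\arg\min_i Y_i$.

We first analyze a single probe, then prove correctness, and then count the costs.

### 4.1 A Probe Estimates the Projected Distance

**Lemma 4.2.** *For every square-integrable function $f$ on $\Omega$, the random variable $X=L(f)L'(f)$ satisfies*
$$\mathbb E[X]=\|Pf\|^2\qquad\text{and}\qquad\mathbb E[X^2]\le6\|f\|^4 .$$

*Proof.* Condition on $z$ and put $A=\langle z,f\rangle$. Each summand $f(\omega_j)/z(\omega_j)$ has first and second moments
$$\int_{z\ne0}\frac fz\cdot\frac{z^2}k=\frac Ak\qquad\text{and}\qquad\int_{z\ne0}\frac{f^2}{z^2}\cdot\frac{z^2}k\le\frac{\|f\|^2}k .$$
Given $z$, the variables $L(f)$ and $L'(f)$ are therefore independent, and each has mean $A$ and variance at most $\|f\|^2$. Hence
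$$\mathbb E[X\mid z]=A^2\qquad\text{and}\qquad\mathbb E[X^2\mid z]\le\big(A^2+\|f\|^2\big)^2 .$$
Now $A=\sum_j\sigma_ja_j$ with $a_j=\langle u_j,f\rangle$. Averaging over the signs gives
$$\mathbb E[A^2]=\sum_ja_j^2=\|Pf\|^2\le\|f\|^2,\qquad \mathbb E[A^4]=3\Big(\sum_ja_j^2\Big)^2-2\sum_ja_j^4\le3\|f\|^4 .$$
Thus $\mathbb E[X]=\|Pf\|^2$ and $\mathbb E[X^2]\le(3+2+1)\|f\|^4$. ∎

### 4.2 The Smallest Estimate Gives an Approximate Nearest Neighbor

Fix $q$. Put $D_i=\|q-c_i\|_p^p$ and $h=\|\bar q-P\bar q\|^2$. Since $\bar c_i\in V$, equation (1) and Pythagoras' theorem give
$$\|P(\bar q-\bar c_i)\|^2=D_i-h .$$

By linearity, the products in Line 4 are independent copies of $L(f)L'(f)$ for $f=\bar q-\bar c_i$. By Lemma 4.2, they have mean $D_i-h$ and variance at most $6D_i^2$. Apply Fact 3.2, noting that $\sqrt6/8<1/3$, and take a union bound over $i$. With probability at least $1-\delta$,
$$|Y_i+h-D_i|\le\tfrac\epsilon3D_i\qquad\text{for all }i\in[n].$$

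On this event, if $c_{i^*}$ is a nearest neighbor of $q$, then
$$\big(1-\tfrac\epsilon3\big)D_{\hat i}\;\le\;Y_{\hat i}+h\;\le\;Y_{i^*}+h\;\le\;\big(1+\tfrac\epsilon3\big)D_{i^*}.$$
As $\epsilon<1$, this gives $D_{\hat i}\le(1+\epsilon)D_{i^*}$. Taking $p$-th roots proves property 2.

### 4.3 Space and Query Complexity

Each probe, together with its $2n$ stored values, takes $O(n)$ words. During a query, it reads at most $2k\le2n$ coordinates of $q$ and accounts for $O(n)$ operations, since medians can be found in linear time. There are $N=O(\log(n/\delta)/\epsilon^2)$ probes, which proves properties 1 and 3.

It remains to implement the preprocessing. For $p=2$, the basis is found by Gram–Schmidt in $\mathbb R^d$, and $z^2/k$ is a distribution on $[d]$.

For $p=1$, the numbers $0,c_1^{(b)},\dots,c_n^{(b)}$ cut line $b$ into at most $n$ bounded half-open intervals and two rays. Every $\bar c_i$ is constant on each interval and zero on the rays. We can therefore run Gram–Schmidt on vectors with at most $nd$ entries, weighting the inner product by the interval lengths. To sample from $z^2/k$, choose an interval with probability equal to its mass, and then a uniform point in it.

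In both cases the preprocessing takes polynomial time. This completes the proof of Theorem 4.1. ∎

## A Near-quadratic Space for General $\ell_p$ Metrics

For general $p$, Appendix D of [8] states bounds of $O(n^2\log(n/\delta)\log(d)(\log\log n)^p/\epsilon^{p+2})$ words and $O(n\log(n/\delta)(\log\log n)^p/\epsilon^{p+2})$ reads. The following theorem implies them for every fixed $p$. Constants in this appendix depend on $p$.

**Theorem A.1.** *Fix $p\ge1$ and let $0<\epsilon,\delta<1$. There is a data structure of $O(n^2\log(n/\delta)/\epsilon^{p+1})$ words that reads $O(n\log(n/\delta)/\epsilon^{p+1})$ coordinates of a query. With probability at least $1-\delta$, it returns a $(1+\epsilon)$-approximate nearest neighbor under $\ell_p$.*

The pairwise sampling and the distinction between good and bad coordinates come from [8]. Knockout tournaments with varying accuracy appear in [5].

### A.1 Comparing Two Points

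Write $D(x)=\|q-x\|_p^p$.

**Lemma A.2.** *For $a,c\in\mathbb R^d$ and $0<\eta,\gamma\le1/2$, there is a comparator that uses $O(\log(1/\gamma)/\eta^{p+1})$ words and reads. For every $q$, with probability at least $1-\gamma$, it returns $x\in\{a,c\}$ with $D(x)\le(1+\eta)\min\{D(a),D(c)\}$.*

*Proof.* Assume $a\ne c$, and put $v=a-c$, $S=D(a)+D(c)$ and $\tau=\eta/(6p)$. Define
$$g_b=|q^{(b)}-a^{(b)}|^p-|q^{(b)}-c^{(b)}|^p,\qquad M_b=\max\{|q^{(b)}-a^{(b)}|,\,|q^{(b)}-c^{(b)}|\}.$$
Then $\sum_bg_b=D(a)-D(c)$ and $\sum_b|g_b|\le\sum_bM_b^p\le S$. The mean value theorem gives $|g_b|\le p|v^{(b)}|M_b^{p-1}$.

Call $b$ *good* if $|v^{(b)}|>\tau M_b$. Sample $b$ with probability $\pi_b=|v^{(b)}|^p/\|v\|_p^p$, and store $b$, $a^{(b)}$, $c^{(b)}$ and $\pi_b$. At query time, read $q^{(b)}$. Let $X=g_b/\pi_b$ if $b$ is good, and $X=0$ otherwise.

A coordinate that is not good has $|g_b|\le p\tau M_b^p$. So $\mathbb E[X]$ is within $\eta S/6$ of $D(a)-D(c)$. A good coordinate has $|g_b|\le p\tau^{1-p}|v^{(b)}|^p$. Together with $\|v\|_p^p\le2^{p-1}S$, this gives $|X|\le KS$ for $K=p(2/\tau)^{p-1}$. Since $\mathbb E|X|\le S$, we get $\mathbb E[X^2]\le KS^2$.

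By Fact 3.2, $O(K\log(1/\gamma)/\eta^2)$ samples estimate $D(a)-D(c)$ within $\eta S/3$, with probability at least $1-\gamma$. Return $a$ if the estimate is negative, and $c$ otherwise. If this selects the farther point, then $|D(a)-D(c)|\le\eta S/3$. In that case the ratio of the two values is at most $(1+\eta/3)/(1-\eta/3)\le1+\eta$. ∎

### A.2 From Two Points to $n$ Points

*Proof of Theorem A.1.* Repeat points so that $n=2^r$, and fix a knockout tournament with $r$ rounds. For every pair that could meet in round $j$, store a comparator with $\gamma=\delta/n^2$ and
$$\eta_j=\frac{\epsilon}{8\min\{j,\,r+1-j\}^2}.$$
A query plays the tournament.

With probability at least $1-\delta$, all comparators succeed on $q$. By induction on the rounds, the winner's value of $D$ is then at most $\prod_j(1+\eta_j)\le e^{\epsilon/2}\le1+\epsilon$ times the minimum.

Round $j$ has $n2^{-j}$ matches and at most $n^22^{-(r+1-j)}$ possible pairs. Each of its comparators costs $O(\min\{j,r+1-j\}^{2p+2}\log(n/\delta)/\epsilon^{p+1})$ words and reads. Since $\sum_{j\ge1}2^{-j}j^{2p+2}$ converges, summing over the matches gives the bound on reads, and summing over the possible pairs gives the bound on space. ∎
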